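\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Sharp sampling by closed geodesics in compact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp sampling theorem for integrals over closed geodesics on a compact hyperbolic manifold. A function of frequency at most $\Lambda$ is determined by its integrals over the closed geodesics of length at most $(2+\epsilon)\log\Lambda$, and the mean square of these integrals recovers its $H^{-1/2}$-norm up to powers of $\log\Lambda$. The constant $2$ is optimal on every surface, and on suitable manifolds in every dimension. We deduce the optimal exponential rate at which finitely many closed geodesics determine a function in a Sobolev space. The main tool is an estimate of Liv\v{s}ic type in $L^2$, which rests on an identity between periodic words of nearly equal periods.
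\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact hyperbolic manifold of dimension $n\ge2$. By theorems of Guillemin--Kazhdan \cite{GK} and Croke--Sharafutdinov \cite{CS}, a smooth function on $X$ is determined by its integrals over all closed geodesics. In this article, we find how long the geodesics have to be for a function of given frequency. Let $\{\phi_j\}_{j\ge0}$ be an orthonormal basis with $-\Delta\phi_j=\lambda_j\phi_j$ and $0=\lambda_0<\lambda_1\le\cdots$. For $\Lambda\ge1$, let $E_\Lambda$ be the span of the $\phi_j$ with $\lambda_j\le\Lambda^2$. For a function $f$ on $X$, or on the unit tangent bundle $SX$, put
\[
Q(f;L_1,L_2):=\sum_{L_1\le l(\gamma)\le L_2}e^{-(n-1)l(\gamma)}\left|\int_\gamma f\,ds\right|^2 .
\]
The sum runs over oriented closed geodesics, primitive or not, and $l(\gamma)$ is the length of $\gamma$.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1/2$, and let $L$ be sufficiently large in terms of $X$ and $\epsilon$.
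\begin{enumerate}
\item If $\Lambda\le e^{(\frac12-\epsilon)L}$, then every $f\in E_\Lambda$ satisfies
\[
L^{-1}\|f\|_{H^{-1/2}}^2\ll_{X,\epsilon}Q\bigl(f;(1-\epsilon)L,L\bigr)\ll_{X,\epsilon}L^3\|f\|_{H^{-1/2}}^2 .
\]
\item The exponent $\frac12$ is optimal in the following cases.
\begin{enumerate}
\item If $n=2$ and $\Lambda\ge e^{L/2}$, then some nonzero $f\in E_\Lambda$ has integral zero over every closed geodesic of length at most $L$.
\item Suppose that $X$ has an isometric involution with an isolated fixed point; such $X$ exist in every dimension. If $\Lambda\ge e^{(\frac12+\epsilon)L}$, then some $f\in E_\Lambda$ with $\|f\|_{H^{-1/2}}=1$ satisfies
\[
\max_{l(\gamma)\le L}\left|\int_\gamma f\,ds\right|\ll_{X,\epsilon,A}e^{-AL}\qquad\text{for every }A>0 .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Thus, on every compact hyperbolic surface, the least $L$ for which the closed geodesics of length at most $L$ determine $E_\Lambda$ is $(2+o(1))\log\Lambda$. In every dimension, each nonzero eigenfunction with eigenvalue $\Lambda^2$ has a nonzero period on a closed geodesic of length at most $(2+o(1))\log\Lambda$. For functions that are not band-limited, we obtain the following.

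\begin{theorem}\label{thm:sobolev}
Let $s\ge n$ and $\epsilon>0$. For all sufficiently large $L$ and all $f\in H^s(X)$, we have
\[
\|f\|_{H^{-1/2}}\ll_{X,s,\epsilon}L^{1/2}\,Q(f;0,L)^{1/2}+e^{-(\frac s2+\frac14-\epsilon)L}\|f\|_{H^s}.
\]
In both cases of Theorem \ref{thm:main}(2), the number $\frac s2+\frac14$ cannot be replaced by a larger one.
\end{theorem}

\subsection{Background}
The proofs in \cite{GK,CS} start from Liv\v{s}ic's theorem \cite{Liv}: a H\"older function with integral zero over every closed orbit of a transitive Anosov flow is a coboundary. A version that uses only the orbits of length at most $L$ was proved by S.~Katok \cite{Kat} for three-dimensional contact flows, and by Gou\"ezel--Lefeuvre \cite{GL} in general. Gou\"ezel and Lefeuvre deduced that if $\|f\|_{C^\alpha(X)}\le1$ and the integrals of $f$ vanish up to length $L$, then
\[
\|f\|_{C^\beta}\ll L^{-\theta}
\]
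for $0<\beta<\alpha<1$ and some $\theta>0$. For $E_\Lambda$, this gives a cutoff that is a power of $\Lambda$. They also raised the question of finite Liv\v{s}ic theorems in Sobolev spaces. Theorem \ref{thm:sobolev} is a Sobolev form of their estimate for functions on a hyperbolic manifold.

O'Hare \cite{OH} obtained exponential rates in a related problem on finite periodic data. More recently, DeWitt, Durham, Marshall Reber and O'Hare \cite{DDMO} proved a finite approximate Liv\v{s}ic theorem for smooth functions over transitive Anosov flows, with an application to length spectrum rigidity. An error term of the form $e^{-cL}$ leads to a cutoff $C\log\Lambda$, where $C$ depends on $c$ and on the number of derivatives lost. To our knowledge, neither the optimal $C$ nor a lower bound in mean square was known on any compact hyperbolic manifold.

The norm in Theorem \ref{thm:main} is the natural one, because Guillarmou's normal operator for the X-ray transform is elliptic of order $-1$ \cite{Gui}. On simple surfaces with boundary, where one may choose the geodesics freely, the minimal sampling rates were found by Monard--Stefanov \cite{MS}. For periods of eigenfunctions, Lekkas--Voskou \cite{LV} proved large sieve inequalities over a fixed closed geodesic, and Constantinescu--Nordentoft \cite{CN} proved non-vanishing over almost all closed geodesics for a fixed form.

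\begin{remark}
We treat constant curvature only, and we do not determine the true powers of $L$ in Theorem \ref{thm:main}(1). For $n\ge3$, part (2b) shows that $2$ is optimal for stable recovery. If one asks only for injectivity on $E_\Lambda$, counting dimensions gives the lower bound $n/(n-1)$ for the constant, and we do not close this gap.
\end{remark}

\subsection{Closing geodesics at the critical length and structure of the proof}
Two geodesics that stay together for a time longer than $2\log\Lambda$ are within distance $1/\Lambda$ in the middle of that time. A function in $E_\Lambda$ therefore behaves like a potential of memory $2\log\Lambda$ on a shift space. Two difficulties arise when the period is barely longer than the memory.
\begin{enumerate}
\item[(i)] One cannot close up a segment without disturbing it, since its two ends interact through the closing arc.
\item[(ii)] All estimates must be made in $L^2$, since passing through a supremum norm costs a power of $\Lambda$ and changes the constant $2$.
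\end{enumerate}

We address (i) in Section \ref{sec:words}. There we show that the periodic words of periods between $k$ and $k+2\sqrt k$ determine a potential of memory $k$ up to a coboundary, with a constant independent of the alphabet. For (ii), we code geodesics in Section \ref{sec:coding} by words whose letters are independent random elements of the fundamental group. The outcome is the following estimate, in which $g_t$ is the geodesic flow and
\[
\cN_\delta(G):=\sum_{m=1}^{n+1}\delta^m\|G\|_{H^m(SX)} .
\]

\begin{theorem}\label{thm:livsic}
Let $k=2q+1\ge3$ be an odd integer and let $K=\lfloor k+2\sqrt k\rfloor$. There are constants $C$ and $T_0$, depending only on $X$ and $k$, with the following property. For all $T\ge T_0$, all integers $N\ge1$ and all $G\in C^\infty(SX)$, we have
\[
\left\|\int_0^{NT}G\circ g_t\,dt\right\|_2\le C\Bigl(T\|G\|_2+NT\,\cN_\delta(G)+NT^{1/2}\,Q(G;kT-C,KT+C)^{1/2}\Bigr),
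\]
where $\delta=e^{-qT}$.
\end{theorem}

In Section \ref{sec:sampling}, we apply this to a time average of $f$, for which the left-hand side is bounded below by means of spherical functions.

\subsection*{Notations}
\begin{itemize}
\item We write $X=\Gamma\backslash\HH$. Closed geodesics are identified with nontrivial conjugacy classes in $\Gamma$, and $\gamma_0$ is the primitive geodesic underlying $\gamma$.
\item The volume on $X$ and the Liouville measure $\mu$ on $SX$ have total mass one. We also write $\mu$ for the lift to $S\HH$. The base point of $v$ is $\pi v$, and $SX$ carries the Sasaki metric.
\item For $f=\sum_jf_j\phi_j$, we put $\|f\|_{H^s}^2=\sum_j(1+\lambda_j)^s|f_j|^2$. Functions on $X$ are also regarded as functions on $SX$ and on $S\HH$.
\item Implied constants may depend on $X$, and $C$ denotes a constant that may change from line to line.
\end{itemize}

\section{Preliminary}

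\subsection{Geodesics in hyperbolic space}
Write $(y|y')_z=\frac12\bigl(d(y,z)+d(y',z)-d(y,y')\bigr)$ for the Gromov product. All geodesics have unit speed.

\begin{lemma}\label{lem:geom}
Let $A\ge1$. The following statements hold with constants depending only on $A$ and $n$.
\begin{enumerate}
\item Let $(z_i)_{i\in\Z}$ be points of $\HH$ with $(z_{i-1}|z_{i+1})_{z_i}\le A$ for all $i$, and with $\inf_id(z_i,z_{i+1})$ sufficiently large. Then $z_i$ converges as $i\to\pm\infty$ to the endpoints of an oriented geodesic $c$. If $c(t_i)$ is the point of $c$ nearest to $z_i$, then
\[
d(z_i,c(t_i))\ll1,\qquad t_{i+1}-t_i=d(z_i,z_{i+1})+O(1).
\]
\item Let $c$ be a geodesic, let $b-a$ be sufficiently large, and put
\[
U_A(c;a,b):=\{v\in S\HH: d(\pi g_tv,c(t))\le A\text{ for }a\le t\le b\}.
\]
This set has measure $\asymp e^{-(n-1)(b-a)}$. For any two of its elements $v,v'$, there is $\tau=O(1)$ with
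\[
d(g_tv,g_{t+\tau}v')\ll e^{-\min\{t-a,\,b-t\}}\qquad(a\le t\le b).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are standard. For (1), hyperbolicity and induction give $(z_j|z_{j'})_{z_i}\ll1$ whenever $j<i<j'$; see \cite[Section 3]{Gou}. Hence $z_i$ lies within $O(1)$ of the segment $[z_j,z_{j'}]$, and we let $j\to-\infty$ and $j'\to\infty$.

In (2), the distance between two geodesics is a convex function of $t$, so it suffices to impose the condition at $t=a$ and $t=b$. At a point within $A$ of $c(a)$, the admissible directions have measure $O(e^{-(n-1)(b-a)})$, and this order is attained within $A/3$ of $c(a)$. The last assertion is the exponential closeness of fellow-travelling geodesics in curvature $-1$.
\end{proof}

For $z\in\HH$ and $v\in S\HH$, let $\tau_z(v)$ be the real number such that $\pi g_{-\tau_z(v)}v$ is the point nearest to $z$ on the geodesic of $v$. Then $\tau_z(g_tv)=\tau_z(v)+t$. Fix a smooth function $\Theta:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The number $\tanh\tau_z(v)$ is the derivative in the direction $v$ of $\log\cosh d(z,\cdot)$, a function with bounded gradient and Hessian. Therefore
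\begin{equation}\label{eq:lip}
\Theta\circ\tau_z\ \text{ is Lipschitz on }S\HH,\text{ uniformly in }z .
\end{equation}

\subsection{A maximal function}
For a smooth function or tensor field $G$ on $SX$, put $M_\delta G(v):=\sup_{d(v,v')\le\delta}|G(v')|$.

\begin{lemma}\label{lem:max}
For all sufficiently small $\delta>0$, we have
\[
\|M_\delta G\|_2\ll\sum_{m=0}^n\delta^m\|G\|_{H^m(SX)} .
\]
\end{lemma}

\begin{proof}
Since $\dim SX=2n-1<2n$, the Sobolev inequality on a ball, rescaled by $\delta$, gives
\[
M_\delta G(v)^2\ll\delta^{-(2n-1)}\sum_{m=0}^n\delta^{2m}\int_{B(v,2\delta)}|\nabla^mG|^2\,d\mu .
\]
We integrate this over $v$.
\end{proof}

\subsection{Averages along the geodesic flow}
Fix a non-negative $\chi\in C_c^\infty((-1,1))$ with $\int\chi=1$. For a function $f$ on $X$, define a function on $SX$ by
\[
G_f:=\int_\R\chi(t)\,f\circ g_t\,dt .
\]
The functions $f$ and $G_f$ have the same integral over every closed geodesic.

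\begin{lemma}\label{lem:average}
Let $f\in E_\Lambda$. For every integer $m\ge0$ and every $\eta>0$, we have
\begin{equation}\label{eq:Gupper}
\|G_f\|_{H^m(SX)}\ll_{m,\eta}\Lambda^{m(1+\eta)}\|f\|_{H^{-1/2}} .
\end{equation}
For every $R\ge1$, we have
\begin{equation}\label{eq:Glower}
\left\|\int_0^RG_f\circ g_t\,dt\right\|_2\gg R^{1/2}\|f\|_{H^{-1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_j$ be the spherical function with eigenvalue $\lambda_j$. The mean of $\phi_j$ over the sphere of radius $|t|$ about $z$ is $\varphi_j(t)\phi_j(z)$, so $\langle\phi_i\circ g_t,\phi_j\rangle=\delta_{ij}\varphi_j(t)$. In particular, $\varphi_j$ is the Fourier transform of an even probability measure $\nu_j$ on $\R$. For $\psi\in L^1(\R)$, it follows that
\begin{equation}\label{eq:planch}
\left\|\int_\R\psi(t)\,f\circ g_t\,dt\right\|_2^2=\sum_j|f_j|^2\int_\R|\widehat\psi|^2\,d\nu_j .
\end{equation}

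The measure $\nu_0$ is the point mass at $0$. For $j\ge1$, write $\lambda_j=\zeta(n-1-\zeta)$, where either $0<\zeta<n-1$ or $\zeta=\frac{n-1}2+ir$ with $r>0$. Harish-Chandra's formula \cite[Chapter IV]{Hel} expresses $\varphi_j(t)$ as a constant multiple of
\[
\int_0^\pi(\cosh t+\sinh t\cos\theta)^{-\zeta}\sin^{n-2}\theta\,d\theta .
\]
The substitution $\cos\theta=\tanh u$ gives
\[
\varphi_j(t)=c_n\int_\R(2\cosh u)^{\zeta-n+1}\bigl(2\cosh(u+t)\bigr)^{-\zeta}\,du ,
\]
where $c_n>0$ depends only on $n$. Hence $\nu_j$ has density $\frac{c_n}{2\pi}b_\zeta(\xi)b_{n-1-\zeta}(\xi)$, where
\[
b_\zeta(\xi)=\int_\R(2\cosh u)^{-\zeta}e^{-i\xi u}\,du=\frac{\Gamma\bigl(\frac{\zeta+i\xi}2\bigr)\Gamma\bigl(\frac{\zeta-i\xi}2\bigr)}{2\,\Gamma(\zeta)} .
\]
This density is continuous and strictly positive. By Stirling's formula, it is $\asymp r^{-1}$ when $r\ge2$ and $|\xi|\le r/2$.

Since $\widehat\chi$ decays rapidly and $\nu_j$ has mass one, we obtain $\int|\widehat\chi|^2d\nu_j\ll(1+\lambda_j)^{-1/2}$. By \eqref{eq:planch}, this proves \eqref{eq:Gupper} for $m=0$. For any integer $m'\geq 1$, we also have
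\[
\|G_f\|_{H^{m'}(SX)}\ll_{m'}\|f\|_{H^{m'}}\ll_{m'}\Lambda^{m'+1/2}\|f\|_{H^{-1/2}} .
\]
Interpolating between $0$ and a large $m'$ gives \eqref{eq:Gupper} in general.

For \eqref{eq:Glower}, take $\psi=\chi*\mathbf 1_{[0,R]}$. On the interval $|\xi|\le1/R$, we have $|\widehat\psi(\xi)|\gg R$. The $\nu_j$-measure of this interval is $\gg R^{-1}(1+\lambda_j)^{-1/2}$, uniformly in $j$. The claim follows from \eqref{eq:planch}.
\end{proof}

\section{Periodic words of short period}\label{sec:words}
Let $\W$ be a finite set, and let $\sigma$ be the shift on $\W^\Z$, given by $(\sigma x)_i=x_{i+1}$. For a function $F$ on $\W^\Z$, put $S_mF=\sum_{i=0}^{m-1}F\circ\sigma^i$. We write $\|\cdot\|$ for the $L^2$-norm with respect to independent uniform letters. We write $\|\cdot\|_{(m)}$ for the $L^2$-norm with respect to the uniform probability measure on $\{x:\sigma^mx=x\}\cong\W^{\Z/m}$. Let $k=2q+1$ and $K$ be as in Theorem \ref{thm:livsic}. We call a function \emph{local} if it depends only on $x_{-q},\dots,x_q$.

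We use the Hoeffding decomposition \cite{Hoe,ES}. Every function $F$ of finitely many independent letters is uniquely an orthogonal sum $\sum_SF_S$ over sets $S$ of indices, where $F_S$ depends only on the letters indexed by $S$ and has mean zero in each of them. A closely related decomposition gives the basis of the cycle space of the de Bruijn graph in \cite{PMPB}.

\begin{proposition}\label{prop:words}
Every local function $F$ can be written as $F=u\circ\sigma-u+h$, where $u$ and $h$ are local,
\[
\|u\|\ll_k\|F\|,\qquad\text{and}\qquad\|h\|\ll_k\max_{k\le m\le K}\|S_mF\|_{(m)} .
\]
The implied constants do not depend on $\W$.
\end{proposition}

\begin{proof}
Denote the maximum by $\omega$.

\medskip\noindent\emph{Step 1: Construction of $u$ and $h$.}
For a nonempty $S\subset[-q,q]$, put $j_S=q+\min S$ and $F_S'=F_S\circ\sigma^{-j_S}$. Define
\[
h=F_\emptyset+\sum_{S\ne\emptyset}F_S',\qquad u=\sum_{S\neq\emptyset}\ \sum_{0\le i<j_S}F'_S\circ\sigma^i .
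\]
These functions are local, $F=u\circ\sigma-u+h$, and $\|u\|\le k2^k\|F\|$.

Every nonconstant component of $h$ has first index $-q$. We may therefore write
\[
h(x)=F_\emptyset+\sum_{\mathbf a}h_{\mathbf a}\bigl(x_{-q},x_{-q+a_1},\dots,x_{-q+a_1+\dots+a_{j-1}}\bigr).
\]
Here $\mathbf a=(a_1,\dots,a_{j-1})$ runs over the possibly empty lists of positive integers with $|\mathbf a|:=\sum a_i\le k-1$, and $h_{\mathbf a}$ has mean zero in each of its $j$ variables. Put $h_{\mathbf a}=0$ when $|\mathbf a|\ge k$.

\medskip\noindent\emph{Step 2: The components of a periodic sum.}
Let $k\le m\le K$. On sequences of period $m$, we have $S_mF=S_mh$. Since $|\mathbf a|<m$, each term of this sum involves distinct positions modulo $m$. The mean of the sum is thus $mF_\emptyset$, and so $|F_\emptyset|\le\omega$.

Let $\mathbf e=(e_1,\dots,e_j)$ be positive integers with sum $m$. Consider the positions
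\[
0,\quad e_1,\quad\dots,\quad e_1+\dots+e_{j-1}
\]
in $\Z/m$, and call the letters there $y_1,\dots,y_j$. A term of $S_mh$ involves exactly these positions if and only if it starts at one of them and its list records the successive gaps. The Hoeffding component of $S_mh$ on this set of positions is therefore
\begin{equation}\label{eq:component}
P_{\mathbf e}(y_1,\dots,y_j)=\sum_{i=1}^jh_{(e_{i+1},\dots,e_j,e_1,\dots,e_{i-1})}(y_{i+1},\dots,y_j,y_1,\dots,y_i).
\end{equation}
By orthogonality, $\|P_{\mathbf e}\|\le\omega$. Observe that the $i$-th term of \eqref{eq:component} does not involve $e_i$, and that it vanishes if $m-e_i\ge k$.

\medskip\noindent\emph{Step 3: Differencing in the long gaps.}
Fix $\mathbf a=(a_1,\dots,a_{j-1})$ with $|\mathbf a|\le k-1$. Put $b=\lceil\sqrt k\rceil$ and $I=\{i:a_i\ge b\}$, so that $|I|\le\sqrt k$. For $J\subset I$, let $\mathbf a^J$ be obtained from $\mathbf a$ by adding $1$ to each entry with index in $J$, and let
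\[
\mathbf e^J=\bigl(\mathbf a^J,\ k-1+b-|\mathbf a|\bigr).
\]
The entries of $\mathbf e^J$ have sum $m_J=k-1+b+|J|$, and $k\le m_J\le K$.

Consider the $i$-th term of $P_{\mathbf e^J}$. If $i<j$ and $i\notin I$, then $m_J-a_i\ge k$, so the term vanishes. If $i\in I$, the term does not depend on whether $i\in J$, so it cancels from an alternating sum over $J$. If $i=j$, the term is $h_{\mathbf a^J}$. We conclude that
\begin{equation}\label{eq:identity}
\sum_{J\subset I}(-1)^{|J|}P_{\mathbf e^J}=\sum_{J\subset I}(-1)^{|J|}h_{\mathbf a^J},
\end{equation}
and hence
\[
\|h_{\mathbf a}\|\le2^{|I|}\omega+\sum_{\emptyset\ne J\subset I}\|h_{\mathbf a^J}\| .
\]
We have $|\mathbf a^J|>|\mathbf a|$ for $J\neq\emptyset$. Descending induction on $|\mathbf a|$ now gives $\|h_{\mathbf a}\|\ll_k\omega$. There are $2^{k-1}$ lists $\mathbf a$ with $|\mathbf a|\le k-1$, so $\|h\|\ll_k\omega$.
\end{proof}

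\section{Mean square estimates on ergodic integrals}\label{sec:coding}
In this section, we prove Theorem \ref{thm:livsic}. All constants may depend on $X$ and $k$, but not on $T$, $N$ or $G$. We assume that $T$ is sufficiently large, and we put $\delta=e^{-qT}$.

\subsection{Coding geodesics by independent letters}
Fix $o\in\HH$ and a Borel fundamental domain $\mathcal F\subset B(o,D)$ for $\Gamma$. Our alphabet is
\[
\W:=\{\alpha\in\Gamma:|d(o,\alpha o)-T|\le2D\}.
\]
Comparing volumes gives $|\W|\asymp e^{(n-1)T}$.

To concatenate arbitrary letters without backtracking, we use the standard device of inserting short connecting elements. The Gromov product at $o$ extends continuously to pairs of points in the compactification of $\HH$, and it is infinite only at pairs of equal boundary points. The group $\Gamma$ fixes no boundary point. So for every pair $(y,y')$, some $\kappa\in\Gamma$ has $(y|\kappa y')_o<\infty$. By compactness, there are a finite set $\mathcal C\subset\Gamma$ containing $1$ and a constant $A\ge3D$ with the following property: for all $\alpha,\alpha'\in\Gamma$, some $\kappa\in\mathcal C$ satisfies
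\begin{equation}\label{eq:connector}
(\alpha^{-1}o\,|\,\kappa\alpha'o)_o\le A .
\end{equation}
We fix such a choice $\kappa(\alpha,\alpha')$, and we take $\kappa(\alpha,\alpha')=1$ whenever this is allowed.

For $x\in\W^\Z$, define $\alpha_i=\alpha_i(x)\in\Gamma$ and $z_i=z_i(x)\in\HH$, for $i\in\Z$, by
\[
\alpha_0=1,\qquad\alpha_{i+1}=\alpha_i\,x_i\,\kappa(x_i,x_{i+1}),\qquad z_i=\alpha_io .
\]
Then $d(z_i,z_{i+1})=T+O(1)$. The isometry $(\alpha_ix_i)^{-1}$ sends $z_i$, $z_{i+1}$, $z_{i+2}$ to within $O(1)$ of $x_i^{-1}o$, $o$, $\kappa(x_i,x_{i+1})x_{i+1}o$, respectively. By \eqref{eq:connector}, we get $(z_i|z_{i+2})_{z_{i+1}}\ll1$.

Lemma \ref{lem:geom}(1) now attaches to $x$ a geodesic $c_x$. We parametrize it so that $c_x(0)$ is its point nearest to $o$. Then
\begin{equation}\label{eq:track}
d(z_i(x),c_x(iT))\ll1+|i| .
\end{equation}

Given $G\in C^\infty(SX)$, define
\[
F(x):=\int_\R(G\Psi_x)(\dot c_x(t))\,dt,\qquad\Psi_x:=\Theta\circ\tau_{z_0(x)}-\Theta\circ\tau_{z_1(x)} .
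\]
We have $\alpha_i(\sigma x)=\alpha_1(x)^{-1}\alpha_{i+1}(x)$, and $G$ is $\Gamma$-invariant. So the sum $S_mF$ telescopes:
\begin{equation}\label{eq:telescope}
S_mF(x)=\int_\R G(\dot c_x(t))\bigl(\Theta(t)-\Theta(t-t_m)\bigr)\,dt ,
\end{equation}
where $c_x(t_m)$ is the point of $c_x$ nearest to $z_m(x)$.

The \emph{window} of $x$ is the word $(x_{-q},\dots,x_q)\in\W^k$. For $w\in\W^k$, let $\overline w\in\W^\Z$ be the sequence with window $w$ whose other letters all equal one fixed element of $\W$. If $x$ has window $w$, we put
\[
F_0(x):=F(\overline w),\qquad\cE(x):=\sup\{|F(y)-F(\overline w)|:y\text{ has window }w\}.
\]
The functions $F_0$ and $\cE$ are local, and $|F-F_0|\le\cE$.

\begin{proposition}\label{prop:coding}
The following statements hold.
\begin{enumerate}
\item We have $\|\cE\|\ll T\cN_\delta(G)$ and $\|F_0\|\ll T\bigl(\|G\|_2+\cN_\delta(G)\bigr)$.
\item For $k\le m\le K$, we have $\|S_mF\|_{(m)}^2\ll T\,Q(G;mT-C,mT+C)$.
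\item There is a measurable map $\mathbf x:SX\to\W^\Z$ with $\mathbf x\circ g_T=\sigma\circ\mathbf x$ such that $\|\Phi\circ\mathbf x\|_2\ll\|\Phi\|$ for every local $\Phi$, and
\[
\left\|\int_0^{NT}G\circ g_t\,dt-(S_NF)\circ\mathbf x\right\|_2\ll\|G\|_2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:livsic} assuming Proposition \ref{prop:coding}]
Write $F_0=u\circ\sigma-u+h$ as in Proposition \ref{prop:words}. When $m\ge k$, every window of a uniformly random sequence of period $m$ is uniformly distributed in $\W^k$. Hence $\|S_mF_0\|_{(m)}\le\|S_mF\|_{(m)}+m\|\cE\|$. By parts (1) and (2), we obtain
\begin{align*}
\|u\|&\ll T\bigl(\|G\|_2+\cN_\delta(G)\bigr),\\
\|h\|+\|\cE\|&\ll T\cN_\delta(G)+T^{1/2}Q(G;kT-C,KT+C)^{1/2}.
\end{align*}
On all of $\W^\Z$, we have
\[
|S_NF|\le|u|+|u\circ\sigma^N|+S_N\bigl(|h|+\cE\bigr).
\]
We compose with $\mathbf x$ and use part (3) together with the invariance of $\mu$ under $g_T$. This gives
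\[
\|(S_NF)\circ\mathbf x\|_2\ll\|u\|+N\bigl(\|h\|+\|\cE\|\bigr).
\]
The theorem follows from the last estimate in part (3).
\end{proof}

We prove Proposition \ref{prop:coding} after two counting lemmas.

\subsection{Counting words}

\begin{lemma}\label{lem:count}
Let $c$ be a parametrized geodesic, let $B>0$, and let $i_0<i_1$. Suppose that $x$ ranges over the sequences with $d(z_i(x),c(iT))\le B$ for $i_0\le i\le i_1$. Then the word $(x_{i_0},\dots,x_{i_1-1})$ takes $O_{B,\,i_1-i_0}(1)$ values.
\end{lemma}

\begin{proof}
A ball of radius $B$ contains $O_B(1)$ points of $\Gamma o$, so each $\alpha_i$ takes $O_B(1)$ values. Moreover, $x_i\in\alpha_i^{-1}\alpha_{i+1}\mathcal C^{-1}$.
\end{proof}

The window of $x$ determines $z_i(x)$ for $|i|\le q$, and it determines $z_{q+1}(x)$ up to distance $O(1)$. By \eqref{eq:track}, we can fix a constant $B$ such that the set
\[
U_w:=U_B\bigl(c_{\overline w};-qT,(q+1)T\bigr)
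\]
contains $\dot c_x(t)$ whenever $x$ has window $w$ and $|t|\le D$. By Lemma \ref{lem:geom}(2),
\begin{equation}\label{eq:Uw}
\mu(U_w)\asymp e^{-(n-1)kT}\asymp|\W|^{-k}.
\end{equation}

\begin{lemma}\label{lem:overlap}
For every measurable $H\ge0$ on $SX$, we have
\[
|\W|^{-k}\sum_{w\in\W^k}\ \inf_{U_w}H\ll\int_{SX}H\,d\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Uw}, the left-hand side is $\ll\sum_w\int_{U_w}H\,d\mu$. It thus suffices to show that each $v\in SX$ gives rise to $O(1)$ pairs $(\tilde v,w)$, where $\tilde v$ is a lift of $v$ lying in $U_w$. For such a pair, \eqref{eq:track} gives
\[
d(z_i(\overline w),\pi g_{iT}\tilde v)\ll1\qquad(-q\le i\le q+1).
\]
The case $i=0$ leaves $O(1)$ choices for $\tilde v$. Lemma \ref{lem:count} then leaves $O(1)$ choices for $w$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:coding}}

\begin{proof}[Proof of (1)]
Let $x$ have window $w$, and let $v\in U_w$ be arbitrary. Since $q\ge1$, the function $\Psi_x$ depends only on $w$, and we denote it by $\Psi_w$. The geodesics of $v$ and of $\dot c_x(0)$ pass within $O(1)$ of $z_0$ and $z_1$ at the times $0$ and $T$. So along both of them, $\Psi_w$ is supported in a time interval $[-C,T+C]$.

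By Lemma \ref{lem:geom}(2), there is $\tau=O(1)$ such that $d(g_tv,\dot c_x(t+\tau))\le C\delta$ for all $t$ within any fixed distance of $[0,T]$. Put $H=|G|+M_{C\delta}(\nabla G)$. Using \eqref{eq:lip}, we obtain
\begin{equation}\label{eq:compare}
\left|F(x)-\int_\R(G\Psi_w)(g_tv)\,dt\right|\ll\delta\int_{-C}^{T+C}H(g_tv)\,dt .
\end{equation}
Lemma \ref{lem:max}, applied to $\nabla G$, gives $\delta\|H\|_2\ll\cN_\delta(G)$.

The estimate \eqref{eq:compare} holds for every $x$ with window $w$, including $\overline w$. By the Cauchy--Schwarz inequality,
\begin{align*}
\cE(\overline w)^2&\ll T\inf_{v\in U_w}\int_{-C}^{T+C}\delta^2H(g_tv)^2\,dt,\\
|F(\overline w)|^2&\ll T\inf_{v\in U_w}\int_{-C}^{T+C}\bigl(|G|+\delta H\bigr)(g_tv)^2\,dt .
\end{align*}
We average over $w$, and apply Lemma \ref{lem:overlap} and the invariance of $\mu$. This gives both bounds.
\end{proof}

\begin{proof}[Proof of (2)]
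Suppose that $\sigma^mx=x$. Then $\alpha_{i+m}=\alpha_m\alpha_i$ for all $i$. So $\alpha_m$ preserves $c_x$ and translates it by $t_m=mT+O(1)$. Let $\gamma$ be the corresponding closed geodesic, which has length $t_m$. The function $G(\dot c_x(t))$ has period $t_m$, and the translates of $\Theta(t)-\Theta(t-t_m)$ by multiples of $t_m$ sum to $1$. Hence \eqref{eq:telescope} gives
\[
S_mF(x)=\int_\gamma G\,ds .
\]

We count the $x$ that give a fixed $\gamma$. The geodesic $c_x$ is a lift of $\gamma$ meeting a fixed ball about $o$. There are $O(T)$ such lifts, because $\gamma$ is covered by $O(T)$ arcs of length one and each arc has $O(1)$ lifts meeting the ball. By \eqref{eq:track} and Lemma \ref{lem:count}, each lift arises from $O(1)$ words $(x_0,\dots,x_{m-1})$. Finally, each $x$ has probability $|\W|^{-m}\asymp e^{-(n-1)l(\gamma)}$. The estimate follows.
\end{proof}

\begin{proof}[Proof of (3)]
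For $v\in SX$, let $\tilde v$ be its lift with base point in $\mathcal F$. Define $\beta_i\in\Gamma$ by $\pi g_{iT}\tilde v\in\beta_i\mathcal F$, and put
\[
\mathbf x(v)_i:=\beta_i^{-1}\beta_{i+1}.
\]
The point $\beta_io$ is within $D$ of $\pi g_{iT}\tilde v$. Hence $\mathbf x(v)\in\W^\Z$, and $(\beta_{i-1}o|\beta_{i+1}o)_{\beta_io}\le3D\le A$. It follows that all connecting elements of $\mathbf x(v)$ are trivial, and that $\alpha_i=\beta_i$. Thus $c_{\mathbf x(v)}$ is the geodesic of $\tilde v$, with time shifted by at most $D$. The relation $\mathbf x(g_Tv)=\sigma\mathbf x(v)$ is immediate from the definition.

If $\mathbf x(v)$ has window $w$, then $\tilde v\in U_w$. By \eqref{eq:Uw}, the set of such $v$ has measure $O(|\W|^{-k})$. This proves the bound for local $\Phi$.

On the geodesic of $\tilde v$, the points nearest to $z_0$ and $z_N$ are reached at times within $D$ of $0$ and $NT$, respectively. By \eqref{eq:telescope}, we therefore have
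\[
\left|\int_0^{NT}G(g_tv)\,dt-S_NF(\mathbf x(v))\right|\le\int_{-D-1}^{D+1}\bigl(|G(g_tv)|+|G(g_{t+NT}v)|\bigr)\,dt .
\]
The right-hand side has $L^2$-norm $O(\|G\|_2)$.
\end{proof}

\section{Sampling by closed geodesics}\label{sec:sampling}

\subsection{The upper bound}
The next lemma follows from the separation of closed geodesics, by the argument familiar from the Plancherel--P\'olya inequality and the large sieve.

\begin{lemma}\label{lem:upper}
Let $L_1$ be sufficiently large, let $L_2\ge L_1$, and put $\delta=e^{-L_1/2}$. For all $G\in C^\infty(SX)$, we have
\[
Q(G;L_1,L_2)^{1/2}\ll L_2^{3/2}\sum_{m=0}^n\delta^m\|G\|_{H^m(SX)} .
\]
\end{lemma}

\begin{proof}
Fix $R\in[L_1,L_2]$, and consider the closed geodesics with $R\le l(\gamma)<R+1$. Represent each of them by an element $\gamma\in\Gamma$ with axis $c_\gamma$. For each integer $j$ with $0\le j<l(\gamma_0)$, put
\[
V_{\gamma,j}:=U_1\bigl(c_\gamma(j+\cdot);-R/2,R/2\bigr).
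\]
By Lemma \ref{lem:geom}(2), this set has measure $\asymp e^{-(n-1)R}$, and each $v\in V_{\gamma,j}$ satisfies
\begin{equation}\label{eq:arc}
\int_j^{j+1}|G(\dot c_\gamma(t))|^2\,dt\le\int_{-C}^C M_{C\delta}G(g_tv)^2\,dt .
\end{equation}

We claim that for a fixed $\tilde v\in S\HH$, there are $O(1)$ triples $(\beta,\gamma,j)$ with $\beta\in\Gamma$ and $\beta\tilde v\in V_{\gamma,j}$. Indeed, $\beta^{-1}\gamma\beta$ sends $\pi g_{-R/2}\tilde v$ to within distance $3$ of $\pi g_{R/2}\tilde v$, so it takes $O(1)$ values. Its value determines $\gamma$. It also determines $\beta$ up to left multiplication by the centralizer of $\gamma$, which is generated by $\gamma_0$. Now $\beta\pi\tilde v$ is within distance $1$ of $c_\gamma(j)$, where $0\le j<l(\gamma_0)$, and $l(\gamma_0)\gg1$. This leaves $O(1)$ choices for $(\beta,j)$, which proves the claim.

We average \eqref{eq:arc} over $V_{\gamma,j}$ and sum over $\gamma$ and $j$. By the claim,
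\[
\sum_{R\le l(\gamma)<R+1}\int_{\gamma_0}|G|^2\,ds\ll e^{(n-1)R}\|M_{C\delta}G\|_2^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\left|\int_\gamma G\,ds\right|^2\le\frac{l(\gamma)^2}{l(\gamma_0)}\int_{\gamma_0}|G|^2\,ds\ll R^2\int_{\gamma_0}|G|^2\,ds .
\]
It remains to sum over $O(L_2)$ values of $R$ and to apply Lemma \ref{lem:max}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Let $f\in E_\Lambda$ with $\Lambda\le e^{(\frac12-\epsilon)L}$, and put $G=G_f$. Recall that $Q$ takes the same values on $f$ and on $G$. For any $\delta\le e^{-(1-\epsilon)L/2}$, we have $\delta\Lambda^{1+\epsilon/2}\le e^{-\epsilon L/4}$. So \eqref{eq:Gupper} with $\eta=\epsilon/2$ gives
\begin{equation}\label{eq:small}
\|G\|_2\ll\|f\|_{H^{-1/2}},\qquad\cN_\delta(G)\ll_\epsilon e^{-\epsilon L/4}\|f\|_{H^{-1/2}} .
\end{equation}
The upper bound follows from \eqref{eq:small} and Lemma \ref{lem:upper}, with $L_1=(1-\epsilon)L$ and $L_2=L$.

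For the lower bound, choose an odd $k=2q+1$ so large that
\[
\frac{k-1}{K+1}\ge1-\epsilon ,
\]
and put $T=L/(K+1)$. Then $\delta=e^{-qT}\le e^{-(1-\epsilon)L/2}$. For large $L$, the interval $[kT-C,KT+C]$ is contained in $[(1-\epsilon)L,L]$. Combining \eqref{eq:Glower}, Theorem \ref{thm:livsic} and \eqref{eq:small}, we find that for every $N\ge1$,
\[
(NT)^{1/2}\|f\|_{H^{-1/2}}\le C_1\Bigl(\bigl(T+NTe^{-\epsilon L/4}\bigr)\|f\|_{H^{-1/2}}+NT^{1/2}Q\bigl(f;(1-\epsilon)L,L\bigr)^{1/2}\Bigr),
\]
where $C_1$ depends only on $X$ and $\epsilon$.

Take $N=\lceil9C_1^2T\rceil$. Then $C_1T\le\frac13(NT)^{1/2}$. For large $L$, we also have $C_1NTe^{-\epsilon L/4}\le\frac13(NT)^{1/2}$. Absorbing these two terms into the left-hand side, we obtain
\[
\|f\|_{H^{-1/2}}\le3C_1N^{1/2}\,Q\bigl(f;(1-\epsilon)L,L\bigr)^{1/2}.
\]
Since $N\ll_\epsilon L$, this is the desired bound. \qed

\subsection{Proof of Theorem \ref{thm:main}(2)}

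\noindent\emph{Case (a).} A compact hyperbolic surface has $O(e^L/L)$ closed geodesics of length at most $L$ \cite{Mar}. By Weyl's law, $\dim E_\Lambda\gg\Lambda^2\ge e^L$. For large $L$, there are thus fewer linear conditions than unknowns.

\medskip\noindent\emph{Case (b).} We first give examples. The group of integral isometries over $\Z[\sqrt2]$ of the form
\[
-\sqrt2\,y_0^2+y_1^2+\dots+y_n^2
\]
acts cocompactly on $\HH$ \cite{Bor}, and it contains the point reflection $\operatorname{diag}(1,-1,\dots,-1)$. Any torsion-free normal subgroup of finite index gives a manifold with the required involution.

In general, the involution lifts to a point reflection $\iota$ of $\HH$ that normalizes $\Gamma$. Let $z$ be its center, and put $\delta=c_0e^{-L/2}$, where $c_0=c_0(X)>0$ is small. We claim that if $\alpha\in\Gamma$ has translation length $l\le L$ and its axis $c$ meets $B(z,\delta)$, then $c$ passes through $z$.

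Let $c(0)$ be the point of $c$ nearest to $z$, and put $y_\pm=c(\pm l/2)$, so that $\alpha y_-=y_+$. The point reflection at $c(0)$ exchanges $y_+$ and $y_-$. It differs from $\iota$ by a translation of length at most $2\delta$ along a geodesic through $c(0)$. Hence
\[
d(\iota y_\pm,y_\mp)\ll\delta e^{l/2}\le c_0 .
\]
The element $\alpha'=\iota\alpha^{-1}\iota$ lies in $\Gamma$, and it follows that $d(\alpha'y_-,\alpha y_-)\ll c_0$. If $c_0$ is small in terms of the injectivity radius, then $\alpha'=\alpha$. So $\iota$ preserves $c$, and therefore fixes $c(0)$. This proves the claim.

Fix a nonzero odd smooth function $\psi$ supported in the unit ball of $T_z\HH$. Define $f_0$ on $X$ by $f_0(\exp_zy)=\psi(y/\delta)$, extended by zero. A closed geodesic of length at most $L$ crosses the ball of radius $\delta$ only along diameters. Hence
\begin{equation}\label{eq:invisible}
\int_\gamma f_0\,ds=0\qquad\text{whenever }l(\gamma)\le L .
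\end{equation}
By scaling, $\|f_0\|_2\asymp\delta^{n/2}$. Together with the inequality $\|f_0\|_2^2\le\|f_0\|_{H^{1/2}}\|f_0\|_{H^{-1/2}}$, scaling also gives
\begin{equation}\label{eq:bump}
\|f_0\|_{H^s}\ll_s\delta^{n/2-s}\quad(s\ge0),\qquad\|f_0\|_{H^{-1/2}}\gg\delta^{(n+1)/2}.
\end{equation}

Let $f$ be the projection of $f_0$ to $E_\Lambda$. For $s>n$, we have
\[
\|f-f_0\|_\infty\ll\|f-f_0\|_{H^n}\le\Lambda^{n-s}\|f_0\|_{H^s}\ll_s\delta^{-n/2}(\Lambda\delta)^{n-s}.
\]
Since $\Lambda\delta\ge c_0e^{\epsilon L}$ and $s$ is arbitrary, this is $O_A(e^{-AL})$ for every $A$. By \eqref{eq:invisible} and \eqref{eq:bump}, the function $f/\|f\|_{H^{-1/2}}$ has the required property. \qed

\subsection{Proof of Theorem \ref{thm:sobolev}}
We may assume that $\epsilon<1$. Put
\[
\epsilon'=\frac{\epsilon}{2s+1},\qquad\Lambda=e^{(\frac12-\epsilon')L},\qquad\delta=e^{-(1-\epsilon')L/2},\qquad\eta=\frac{\epsilon'}2 ,
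\]
and abbreviate $Q(\,\cdot\,;(1-\epsilon')L,L)$ to $Q(\cdot)$. Note that $\delta\Lambda^{1+\eta}\le1$ and $n(1+\eta)<s+\frac12$.

Write $f=\sum_{i\ge0}f^{(i)}$, where $f^{(0)}\in E_\Lambda$ and $f^{(i)}\in E_{2^i\Lambda}\ominus E_{2^{i-1}\Lambda}$ for $i\ge1$. The series converges uniformly because $s>n/2$. For $i\ge1$, we have
\[
\|f^{(i)}\|_{H^{-1/2}}\ll(2^i\Lambda)^{-s-1/2}\|f\|_{H^s}.
\]
Lemma \ref{lem:upper} and \eqref{eq:Gupper} then give
\[
Q(f^{(i)})^{1/2}\ll L^{3/2}\,2^{in(1+\eta)}(2^i\Lambda)^{-s-1/2}\|f\|_{H^s}.
\]
The functional $Q^{1/2}$ is a seminorm, so summing over $i\ge1$ yields
\[
Q(f^{(0)})^{1/2}\le Q(f)^{1/2}+O\bigl(L^{3/2}\Lambda^{-s-1/2}\|f\|_{H^s}\bigr).
\]
We apply Theorem \ref{thm:main}(1) to $f^{(0)}$, and obtain
\[
\|f\|_{H^{-1/2}}\ll L^{1/2}Q(f)^{1/2}+L^2\Lambda^{-s-1/2}\|f\|_{H^s}.
\]
Since $\Lambda^{-s-1/2}=e^{-(\frac s2+\frac14-\frac\epsilon2)L}$ and $Q(f)\le Q(f;0,L)$, this proves the estimate.

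For the optimality, take the function of Theorem \ref{thm:main}(2a) with $\Lambda=e^{L/2}$ in the first case, and the function $f_0$ of \eqref{eq:invisible} and \eqref{eq:bump} in the second. Each of them satisfies $Q(f;0,L)=0$ and
\[
\|f\|_{H^{-1/2}}\gg_s e^{-(\frac s2+\frac14)L}\|f\|_{H^s}>0 .
\]
Letting $L\to\infty$ shows that no larger exponent is possible. \qed

\end{document}
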